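\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\runin}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Map}{\mathrm{Map}}

\title[Kontsevich's conjecture by local operators]{A direct proof of
Kontsevich's Hochschild cohomology conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Deligne's conjecture, now a theorem with many proofs (for example
\cite{ks}, \cite{ms}), says that the little squares operad acts on the
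Hochschild cochains of an associative algebra. Kontsevich \cite{kon}
predicted that the pattern continues: the Hochschild cohomology of an
algebra over little $k$-cubes should be an algebra over little
$(k+1)$-cubes. Hu, Kriz and Voronov \cite{hkv} proved this. Here we give a
short proof, in which the action is written down by one formula.

Fix $k\geq 1$. Let $\mb$ be the category of sets or of modules over an
arbitrary field $K$, and let $s\mb$ be the category of its simplicial
objects. Write $\me_k$ for the topological operad of little $k$-cubes, with
$\me_k(0)=*$, and $\mc_k$ for its singular set. The result is Theorem 1
of \cite{hkv}:

\begin{theorem}\label{main}
For every cofibrant $\mc_k$-algebra $R$ in $s\mb$, the object
\[
\RHom_{(\mc_k,R)}(R,R)
\]
has a functorial model which is a $\mc_{k+1}$-algebra.
\end{theorem}

The structure we construct is the expected one. Multiplication in the last
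coordinate direction is the Yoneda product, and evaluation at the unit is a
map of $\mc_k$-algebras to a model of $R$. Both facts are checked at the end
of Section \ref{saction}, where functoriality is also spelled out.

Tamarkin \cite{tam} first obtained an algebraic form of the result in
characteristic zero. The general proofs of Hu, Kriz and Voronov, of Lurie
\cite[\S5.3]{lurie} and of Ginot, Tradler and Zeinalian \cite{gtz} share a
plan. They construct a $k$-cubes structure, show that composition is
coherently compatible with it, and merge the two structures by a form of
Dunn's additivity theorem \cite{dunn}. Barata and Moerdijk \cite{bam} have
shortened the proof of Dunn's theorem, but the coherence problem is a
separate matter. Francis \cite{fr} gave another construction through derived
deformation theory. Thomas \cite{th} proved the stronger Swiss cheese
conjecture, by a homotopical presentation of the Swiss cheese operad and a
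transfer of structure.

The proof below needs no additivity theorem, no tensor product of
$R$-modules, no rectification and no higher categories. We replace $R$ by an
object $F$ of labelled configurations of points in a cube. A Hochschild
cochain then becomes a rule which assigns to each little $k$-cube an operator
on $F$, altering only what lies in that cube. Operators in disjoint cubes
commute strictly. So a family of disjoint $(k+1)$-cubes acts by projecting to
$\R^k$ and composing the operators in order of height. That these rules
compute $\RHom$ follows from a partition of unity.

Several ideas are borrowed. The formula for the action is the one Budney
\cite[\S2]{bud} introduced for spaces of long knots and compactly supported
embeddings; its use for Hochschild cohomology appears to be new. The object
$F$ is a variant of Salvatore's configuration spaces with summable labels
\cite{sal}, made to compare directly with little cubes. The passage from a
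partition of unity to a bar construction goes back to Segal \cite[\S4]{seg}.
Our module $M$, in which a marked cube may overlap the configuration,
resembles the spaces $N(\ell)$ in the last section of \cite{hkv}. No result
of that paper is used.

Section \ref{smodel} defines the model and reduces Theorem \ref{main} to
three statements. The first is the existence of the action, proved in Section
\ref{saction}. The second compares $F$ with $R$ and is proved in Section
\ref{scompare}. The third says that $M$ is as good as a cofibrant module, and
is left to Section \ref{scut}.

\section{Labelled configurations with holes}\label{smodel}

We begin with conventions. Spaces are compactly generated, with no separation
axiom imposed. If $\mb$ is sets, let $\mt$ be the category of spaces, and
ignore the word ``linear'' throughout. Otherwise let $\mt$ be the category of
$K$-modules in spaces, with $K$ discrete. In both cases $\mt$ is complete,
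cocomplete and closed symmetric monoidal: $V\otimes W$ represents continuous
bilinear maps, and $\Hom(V,W)$ consists of the continuous linear maps. For a
space $X$, the object $X\otimes V$ represents continuous maps on $X\times V$
which are linear in $V$. The case $X=[0,1]$ defines homotopies in $\mt$.
Geometric realization preserves finite products and free $K$-modules. It
therefore gives a strong symmetric monoidal functor $|-|:s\mb\to\mt$, left
adjoint to the singular functor $S$.

Put $I=(-1,1)^k$. A \emph{box} is a map $z\mapsto p+\Lambda z$ of $\R^k$,
with $\Lambda$ a positive diagonal matrix. Boxes form a convex set, and a
group under composition. When we speak of the position of a box $b$, we mean
that of the open set $bI$. Thus $\me_k(n)$ is the space of $n$-tuples of
disjoint boxes in $I$. We write $\rho_s$ for the box $z\mapsto sz$.

Put $\mP=|\mc_k|$, so that $|R|$ is a $\mP$-algebra. A \emph{right
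$\mP$-module} $X$ is a sequence of $\Sigma_n$-spaces $X(n)$ with unital,
associative and equivariant compositions
$\circ_i:X(n)\times\mP(m)\to X(n+m-1)$, $m\geq0$. Right $\me_k$-modules are
examples, by the counit $\mP\to\me_k$. Let
\[
X[R]=X\otimes_{\mP}|R|.
\]
This object of $\mt$ is generated by \emph{symbols} $[\xi;r_1,\dots,r_n]$,
with $\xi\in X(n)$ and \emph{labels} $r_i\in|R|$. Symbols are continuous in
all variables, multilinear in the labels and $\Sigma_n$-invariant, and they
satisfy
\[
[\xi\circ_i p;r_1,r_2,\dots]=[\xi;r_1,\dots,p(r_i,\dots,r_{i+m-1}),\dots].
\]
A map out of $X[R]$, or out of a tensor product of such objects, is the same
as a formula on symbols with these properties.

Write $X^\ell(n)=X(\ell+n)$ when $X$ is an operad or a right module. The
$(\mc_k,R)$-modules are the left modules over the enveloping monoid
$U_R=\mc_k^1\otimes_{\mc_k}R$ (see \cite[\S1]{bm}). The $\RHom$ of Theorem
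\ref{main} is $\Hom_{U_R}$ from a cofibrant model to a fibrant model, where
fibrations and weak equivalences are those of the underlying simplicial sets.
We have $|U_R|=\mP^1[R]$ and $|R|=\mP^0[R]$.

For a monoid $V$ and a left module $N$, let $B(V,N)$ be the realization,
using faces only, of the bar construction $p\mapsto V^{\otimes(p+1)}\otimes
N$. The augmentation $\epsilon:B(V,N)\to N$ is a $V$-map. Insertion of the
unit on the left shows that it is a homotopy equivalence in $\mt$. Put
\[
T(V;N,N')=\Hom_V(B(V,N),N').
\]
This is the totalization of the spaces $\Hom(V^{\otimes p}\otimes N,N')$,
which is the limit of a tower of fibrations. Consequently:
\begin{equation}\label{einv}
\parbox{4.1in}{Changing $V$, $N$ or $N'$ by structure-preserving maps which
are homotopy equivalences in $\mt$ changes $T(V;N,N')$ by a weak
equivalence.}
\end{equation}
All objects of $s\mb$ are cofibrant, so the skeleta of $B(U_R,R)$, formed in
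$s\mb$, exhibit it as a cofibrant $U_R$-module. As $S|R|$ is a fibrant model
of $R$, adjunction gives
\begin{equation}\label{erhom}
\RHom_{(\mc_k,R)}(R,R)\simeq\Hom_{U_R}(B(U_R,R),S|R|)
\cong S\,T(|U_R|;|R|,|R|).
\end{equation}

We now come to the model.

\runin{Definition} A \emph{configuration with $\ell$ holes and $n$ pins}
consists of
\begin{enumerate}
\item the \emph{holes} $(c_1,\dots,c_\ell)\in\me_k(\ell)$;
\item the \emph{mass} $\mu$, a finitely supported nonnegative measure on
$I\setminus\bigcup_j c_jI$;
\item the \emph{pins} $(x_1,b_1),\dots,(x_n,b_n)$, where the \emph{tip}
$x_i$ is a point with $\mu(\{x_i\})\geq1$, and $b_i$ is any box in $\R^k$.
\end{enumerate}
We require that pins with the same tip have disjoint boxes. The set of such
configurations is denoted by $A^\ell(n)$.

\medskip
Picture a pin as a cone with apex $x_i$ and base $b_i$. Its section at time
$t\in(0,1]$ is the box
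\[
b_i^t=(1-t)x_i+tb_i .
\]
The requirement says exactly that the sections are pairwise disjoint for
small $t$. Let $A^\ell_\delta(n)$ be the subset where they are pairwise
disjoint for $0<t\leq\delta$. Topologize it as a subspace of the product of
the spaces of holes, masses and pins, using weak convergence of measures on
the closed cube. These spaces are metrizable, and each is closed in those
with smaller $\delta$. Give $A^\ell(n)$ the colimit topology as $\delta\to0$.
We will use freely that addition of measures, push-forward by a box and
multiplication by a continuous function are jointly continuous.

An element $(e_1,\dots,e_m)\in\me_k(m)$ acts on a pin $(x,b)$ by replacing it
with the pins $(x,be_1),\dots,(x,be_m)$. The mass is left alone, even when
$m=0$. This makes $A^\ell$ a right $\me_k$-module.

One configuration can also be \emph{inserted} in a hole $c$ of another. We
move its holes, tips and boxes by $c$, push its mass forward by $c$, and take
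the union, adding the masses. Insertion is continuous: tips of the two
configurations stay distinct, so on $A_\delta\times A_\delta$ the result lies
locally in a single $A_{\delta'}$. It is associative and commutes with the
right action. Hence the objects $A^\ell[R]$ form an operad in $\mt$. In
particular
\[
U=A^1[R]\quad\text{is a monoid, and}\quad F=A^0[R]\quad\text{is a $U$-module.}
\]
The configurations with no pins and zero mass form a copy of $\me_k$, so $F$
is also an $\me_k$-algebra.

\runin{Remark} Since $b_i$ is unrestricted, the part of a configuration with
tips in a box $c$ can always be pulled back by $c^{-1}$. This is the locality
that little cubes lack. The mass is needed only in Section \ref{scut}. A pin
labelled by the unit of $R$ may be erased, so the tips are not determined by
a symbol of $F$. The mass is, and it records where tips may be.

\runin{Definition} Let $M=\me_k(1)\otimes F$. A symbol $u$ of $U$ with hole
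$c$ acts on $M$ by $u(d\otimes x)=cd\otimes ux$. Put
\[
Z=Z(R)=\Hom_U(M,F).
\]

\medskip
Since $\me_k(1)$ is convex, the projection $\pi:M\to F$ is a $U$-map which is
a homotopy equivalence in $\mt$. The three statements we need are the
following.

\begin{theorem}\label{taction}
$Z$ is an $\me_{k+1}$-algebra in $\mt$.
\end{theorem}

\begin{proposition}\label{pcompare}
If $R$ is cofibrant, the pairs $(|U_R|,|R|)$ and $(U,F)$ are joined by a
natural chain of maps of monoids and modules, all of which are homotopy
equivalences in $\mt$. The chain from $|R|$ to $F$ consists of maps of
$\mP$-algebras.
\end{proposition}

\begin{theorem}\label{tcut}
There is a $U$-map $\sigma:M\to B(U,M)$ such that $\epsilon\sigma$ is
homotopic to the identity through $U$-maps.
\end{theorem}

\runin{Proof of Theorem \ref{main}} Write $B=B(U,M)$. By \eqref{einv}, the
map
\[
\epsilon_*:\Hom_U(B,B)\to\Hom_U(B,M)
\]
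is a weak equivalence. By Theorem \ref{tcut} it sends $\sigma\epsilon$ and
the identity to the same path component. Thus $\sigma\epsilon\simeq
\mathrm{id}$, and $\epsilon:B\to M$ is a homotopy equivalence of $U$-modules.
We obtain weak equivalences
\[
Z\xrightarrow{\ \epsilon^*\ }T(U;M,F)\xleftarrow{\ \pi^*\ }T(U;F,F).
\]
A map of pairs $(V,N)\to(V',N')$ induces maps
\[
T(V;N,N)\to T(V;N,N')\leftarrow T(V';N',N').
\]
So Proposition \ref{pcompare} and \eqref{einv} join $T(U;F,F)$ to
$T(|U_R|;|R|,|R|)$ by weak equivalences. By \eqref{erhom}, $SZ$ is a model of
$\RHom_{(\mc_k,R)}(R,R)$. It is a $\mc_{k+1}$-algebra by Theorem
\ref{taction}, because $S$ preserves products. No choice depending on $R$ has
been made.
\done

\section{Proof of Theorem \ref{taction}}\label{saction}

An element $f\in Z$ is a continuous family of operators $f_d\in\Hom(F,F)$,
indexed by $d\in\me_k(1)$, such that
\begin{equation}\label{elocal}
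f_{cd}(ux)=u\,f_d(x)
\end{equation}
for every symbol $u$ of $U$ with hole $c$. We write $f_1$ for the operator
at the identity box.

\begin{lemma}\label{lcommute}
If $f,g\in Z$ and $c,d\in\me_k(1)$ are disjoint, then $f_cg_d=g_df_c$.
\end{lemma}

\runin{Proof} Let $a$ be a symbol of $A^2[R]$ with holes $c,d$. Inserting a
symbol $z$ of $F$ in the second hole gives a symbol of $U$ with hole $c$. So
\eqref{elocal} gives the first of the identities
\[
f_c\,a(y,z)=a(f_1y,z),\qquad g_d\,a(y,z)=a(y,g_1z),
\]
and the second is symmetric. As they hold on symbols, they hold for all
$y,z\in F$. Both composites therefore send $a(y,z)$ to $a(f_1y,g_1z)$.

Every symbol of $F$ has the form $a(y,z)$. Indeed, sort its mass and its
labelled pins according as they lie in $cI$, in $dI$ or in neither, and pull
the first two parts back by $c^{-1}$ and $d^{-1}$.
\done

Write an element of $\me_{k+1}(n)$ as
$\gamma=(c_1\times J_1,\dots,c_n\times J_n)$, with $c_i\in\me_k(1)$ and $J_i$
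an open interval. If $c_i$ meets $c_j$ and $i\neq j$, then $J_i$ and $J_j$
are disjoint. Call an ordering of $\{1,\dots,n\}$ \emph{admissible} if, for
each such pair, the index with the lower interval comes first. Any ordering
in which the midpoints of the intervals are nondecreasing is admissible. For
an admissible ordering $i_1,\dots,i_n$, define
\begin{equation}\label{eaction}
\gamma(f^1,\dots,f^n)_d=f^{i_1}_{dc_{i_1}}\circ f^{i_2}_{dc_{i_2}}\circ
\dots\circ f^{i_n}_{dc_{i_n}} .
\end{equation}
For $n=0$ this is the identity of $F$.

Two orderings are connected by transpositions of adjacent indices on whose
order they disagree. If both are admissible, such indices have disjoint
boxes $c_i$. By Lemma \ref{lcommute}, the right side of \eqref{eaction} is
thus independent of the ordering. It satisfies \eqref{elocal} because each
factor does, and it is multilinear in the $f^i$. It is continuous on each of
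the finitely many closed sets where a given ordering sorts the midpoints, and
hence continuous.

The unit and equivariance axioms are immediate. For associativity, substitute
an admissible ordering for $\gamma'$ in place of the index $i$ in an
admissible ordering for $\gamma$. The result is admissible for
$\gamma\circ_i\gamma'$, and with it the two sides of the axiom are the same
composite of operators.
\done

\runin{Remark} Two cubes of the form $I\times J_1$, $I\times J_2$, with $J_1$
lower, act by the product $(fg)_d=f_dg_d$. Sending $f$ to the endomorphism
$d\otimes x\mapsto d\otimes f_dx$ is a map of monoids $Z\to\Hom_U(M,M)$, and
it is a section of $\pi_*$. Since $M\simeq B(U,M)$ as $U$-modules,
$\Hom_U(M,M)$ is the derived endomorphism monoid, and $\pi_*$ is a weak
equivalence by \eqref{einv}. So this product is the Yoneda product.

Next let $\emptyset\in F$ be the empty configuration, and let
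$c\in\me_k(n)\subset\me_{k+1}(n)$. As $\emptyset=c(\emptyset,\dots,\emptyset)$,
repeated use of \eqref{elocal} gives
\[
c(f^1,\dots,f^n)_1(\emptyset)=c(f^1_1\emptyset,\dots,f^n_1\emptyset).
\]
So $f\mapsto f_1\emptyset$ is a map of $\me_k$-algebras $Z\to F$.

\runin{Remark} The objects $U$, $F$, $M$ are functors of $R$. A map
$\varphi:R\to R'$ therefore has an object
$Z(\varphi)=\Hom_{U(R)}(M(R),F(R'))$, contravariant in $R$ and covariant in
$R'$, and $Z(R)=Z(\mathrm{id}_R)$. Formula \eqref{eaction} is natural: the
pairs in $Z(R)\times Z(R')$ with equal images in $Z(\varphi)$ form an
$\me_{k+1}$-subalgebra. In particular, isomorphisms of algebras induce
isomorphisms of $\mc_{k+1}$-algebras, compatibly with composition and with
the comparison maps above.

This is the meaning of ``functorial'' in Theorem \ref{main}. No model can be
a functor of one variable on all maps. For $k=1$ and homotopy discrete $R$,
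the set $\pi_0\RHom$ is the center, and the group $\Sigma_2$ is a retract of
$\Sigma_3$ although its center is larger. For $K$-modules, use diagonal and
upper triangular $2\times2$ matrices.

\section{Comparison with little cubes}\label{scompare}

This section proves Proposition \ref{pcompare}. Let
$H^\ell(n)\subset A^\ell_1(n)$ be the subspace on which
\[
(c_1,\dots,c_\ell,b_1^t,\dots,b_n^t)\in\me_k(\ell+n)
\quad\text{for all } 0<t\leq1 .
\]
Taking sections commutes with insertion and with the right action. So both
operations preserve $H$, and they commute with the maps
\begin{equation}\label{ezigzag}
\mP(\ell+n)\longrightarrow\me_k(\ell+n)\longleftarrow H^\ell(n)
\longrightarrow A^\ell(n),
\end{equation}
of which the middle one is given by $t=1$.

\begin{lemma}\label{lgeom}
The maps \eqref{ezigzag} are $\Sigma_n$-homotopy equivalences.
\end{lemma}

\runin{Proof} The space $\me_k(m)$ is $\Sigma_m$-homotopy equivalent to the
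manifold of $m$-tuples of distinct points in $\R^k$ \cite[Theorem 4.8]{may}.
The first map is thus a weak equivalence between spaces of the homotopy type
of free $\Sigma_n$-CW complexes, and Whitehead's theorem applies.

The second map has a section, which puts a tip and a unit mass at the center
$b_i(0)$ of each box. To deform $H^\ell(n)$ onto its image, first move $\mu$
linearly to the sum of the unit masses at the $n$ tips. Then slide each tip,
with its unit mass, along the path $s\mapsto b_i^s(0)$ from $x_i$ to
$b_i(0)$. At stage $s$, the section of the new pin at time $t$ is
\[
(1-t)b_i^s(0)+tb_i=b_i^v\rho_{t/v},\qquad v=s+t-st\geq t .
\]
It lies in the old section at time $v$, so we remain in $H^\ell(n)$.

For the third map, put $\rho=\rho_{1/2}$. Let $O_\delta\subset A^\ell(n)$ be
the set on which the closures of the boxes $c_j\rho$ and $b_i^t\rho$ are
disjoint and lie in $I$ for every $0<t\leq\delta$. These sets cover
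$A^\ell(n)$. They are open, as we check on each $A^\ell_{\delta'}(n)$. The
conditions between two pins hold there automatically for $t\leq\delta'$, and
the other conditions hold automatically at $t=0$. What remains are open
conditions over compact intervals of $t$.

The colimit of a sequence of closed embeddings of paracompact Hausdorff
spaces is paracompact Hausdorff \cite[Theorem 8.2]{mich}. Choose a partition
of unity $\psi_m$ subordinate to the sets $O_{1/m}$, and average it over
$\Sigma_n$. Then $\theta=\sum_m\psi_m/m$ is a continuous invariant function
with values in $(0,1]$, and $\xi\in O_{\theta(\xi)}$ for all $\xi$. Keeping
tips and mass fixed, apply the homotopy
\[
c_j\mapsto c_j\rho_{1-s/2},\qquad
b_i\mapsto b_i^{\,1-s+s\theta}\rho_{1-s/2},\qquad 0\leq s\leq1 .
\]
Because $(b^s)^t=b^{st}$, it preserves each $A^\ell_\delta(n)$ and preserves
$H^\ell(n)$. It starts at the identity and ends in $H^\ell(n)$. Its end is
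therefore a homotopy inverse to the inclusion.
\done

The next lemma is a form of a standard fact about cofibrant algebras over any
operad; compare \cite{fresse} and \cite[\S5.2]{per}. We include the usual
argument.

\begin{lemma}\label{lcell}
Let $X\to Y$ be a map of right $\mP$-modules such that every $X(n)\to Y(n)$
is a $\Sigma_n$-homotopy equivalence. If $R$ is cofibrant, then
$X[R]\to Y[R]$ is a homotopy equivalence in $\mt$.
\end{lemma}

\runin{Proof} We show that $X^m[R]\to Y^m[R]$ is a $\Sigma_m$-homotopy
equivalence for all $m$. By the Yoneda lemma, it suffices to get a weak
equivalence after applying $\Hom(-,W)^{\Sigma_m}$, for each $\Sigma_m$-object
$W$ of $\mt$.

The claim passes to retracts. So we may assume that $R$ is the colimit of a
sequence $R_j$, where $R_0$ is initial and $R_{j+1}$ is obtained from $R_j$
by freely attaching a disjoint union of simplices along its boundary. For
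$R_0$ the claim is the hypothesis, since $X^m[R_0]$ is the free object on the
space $X(m)$.

Assume the claim for $R_j$ and all $m$. Let $(D,\partial D)$ be the
realization of the attached pair. Then $X^m[R_{j+1}]$ is generated by symbols
with labels in $|R_j|$ or in $D$, where a label in $\partial D$ may be
exchanged for its image in $|R_j|$. (Write $R_{j+1}$ as a reflexive
coequalizer of free extensions of $R_j$; the functor $X^m[-]$ preserves
these.) A $\Sigma_m$-map $X^m[R_{j+1}]\to W$ is thus a sequence of
$\Sigma_n$-maps
\[
D^n\to Q_n=\Hom(X^{m+n}[R_j],W)^{\Sigma_m},\qquad n\geq0,
\]
each prescribed by its predecessor on the set $\partial(D^n)$ of tuples with
an entry in $\partial D$. The space of these maps is the limit of a tower
over $Q_0$, whose $n$-th step is a pullback of
\[
\Map(D^n,Q_n)^{\Sigma_n}\to\Map(\partial(D^n),Q_n)^{\Sigma_n}.
\]
This is a fibration, since $(D^n,\partial(D^n))$ is a $\Sigma_n$-CW pair.

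By induction, replacing $X$ with $Y$ changes $Q_n$ by a $\Sigma_n$-homotopy
equivalence. Pullbacks of fibrations and limits of towers of fibrations
preserve weak equivalences, so the claim holds for $R_{j+1}$. Finally
$X^m[-]$ preserves sequential colimits, and one more tower of fibrations,
indexed by $j$, gives the claim for $R$.
\done

\runin{Proof of Proposition \ref{pcompare}} Apply $(-)[R]$ to \eqref{ezigzag}
for $\ell=1$ and $\ell=0$. This gives maps of monoids and modules
\[
(|U_R|,|R|)\to(\me_k^1[R],\me_k^0[R])\leftarrow(H^1[R],H^0[R])\to(U,F).
\]
They are homotopy equivalences by Lemmas \ref{lgeom} and \ref{lcell}. The
configurations with no pins and zero mass lie in $H$, so the maps of modules
are also maps of $\mP$-algebras.
\done

\section{The cutting property}\label{scut}

It remains to prove Theorem \ref{tcut}. Given $d\otimes x\in M$, we will cut
$x$ along concentric walls inside $d$. The pieces give a simplex of the bar
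construction. We first choose the walls, with weights, as a function of $d$
and the mass.

Fix numbers $1>\lambda_1>\lambda_2>\dots>1/2$. Fix continuous functions
$\beta_j:\R^k\to[0,1]$, with pairwise disjoint compact supports in $I$, such
that $\beta_j=1$ near the boundary of $\lambda_jI$. Fix also a continuous
$\chi:\R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1/3,\infty)$.

Let $d\in\me_k(1)$, and let $\xi\in A^0(n)$ have mass $\mu$. Put
$d_j=d\rho_{\lambda_j}$, and call the boundary of $d_jI$ the \emph{$j$-th
wall}. Define
\[
m_j=\int\beta_j\circ d^{-1}\,d\mu,\qquad
h_j=m_j+\max\bigl(0,\ j-1-2(m_1+\dots+m_{j-1})\bigr).
\]
Since $\sum m_j\leq\mu(I)$, there is a first $j$ with $m_j<1/2$, and for this
$j$ we have $h_j=m_j<1/2$. Also $h_j\geq j-1-2\mu(I)$, so $h_j\to\infty$
locally uniformly in $(d,\mu)$. The sum and the product in
\[
w_j=\frac{\max(0,\frac12-h_j)}{\sum_i\max(0,\frac12-h_i)},\qquad
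g(z)=\prod_j\chi\bigl(\beta_j(d^{-1}z)-h_j\bigr)
\]
are therefore locally finite, and the denominator is positive. So the $w_j$
form a partition of unity, and $g$ depends continuously on $(d,\mu,z)$. It
has two properties:
\begin{enumerate}
\item[(a)] $g=1$ outside $dI$, and $g=1$ at every tip of $\xi$.
\item[(b)] If $h_j<2/3$, then $g=0$ wherever $\beta_j\circ d^{-1}=1$.
\end{enumerate}
For the second half of (a), a tip $z$ has mass at least $1$, so
$\beta_j(d^{-1}z)\leq m_j\leq h_j$. The rest is clear from the definition.

Let $\xi'$ be $\xi$ with $\mu$ replaced by $g\mu$. It is a configuration by
(a). By (b) it has no mass, and hence no tip, near any wall with $h_j<2/3$.
Choose indices $j_0<\dots<j_p$ with $h_{j_i}<2/3$, including every $j$ with
$w_j>0$. For labels $r=(r_1,\dots,r_n)$, cutting along these walls gives a
factorization
\begin{equation}\label{efactor}
d\rho_{1/2}\otimes[\xi';r]=u_0u_1\cdots u_p\,y
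\end{equation}
with $u_i\in U$ and $y\in M$, as follows.
\begin{itemize}
\item The symbol $u_0$ has hole $d_{j_0}$ and contains everything outside
the wall $j_0$.
\item For $i\geq1$, the symbol $u_i$ has hole $d_{j_{i-1}}^{-1}d_{j_i}$. It
contains what lies between the walls $j_{i-1}$ and $j_i$, pulled back by
$d_{j_{i-1}}^{-1}$.
\item The element $y$ is $d_{j_p}^{-1}d\rho_{1/2}\otimes x'$, where $x'$ is
what lies inside the wall $j_p$, pulled back by $d_{j_p}^{-1}$.
\end{itemize}
Each label travels with its pin. Define
\[
\sigma(d\otimes[\xi;r])=(w_{j_0},\dots,w_{j_p})\otimes
u_0\otimes\dots\otimes u_p\otimes y
\ \in\ \Delta^p\otimes U^{\otimes(p+1)}\otimes M .
\]
Omitting a wall multiplies two adjacent factors, which is the corresponding
face map. So the image of this element in $B(U,M)$ does not depend on the
choice of indices.

The formula is continuous. Indeed, take the indices with $h_j\leq1/2$ at a
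given point $(d,\xi)$. The same choice is allowed on a neighborhood of that
point. There, by (b), no mass or tip enters a fixed collar of the chosen
walls, measured in the coordinates of $d$. So the pins are distributed among
the factors in a locally constant way, and restricting the mass to a region
amounts to multiplying it by a continuous function. Moreover, if $\xi$ lies
in $A_\delta$, so do all its pieces.

The functions $w_j$ and $g$ depend only on $d$ and $\mu$, and pins with the
same tip go to the same factor. Hence the formula is multilinear in the
labels, $\Sigma_n$-invariant and compatible with the right action. It
therefore defines a map $\sigma:M\to B(U,M)$.

Now multiply $d\otimes[\xi;r]$ by a symbol $u$ of $U$ with hole $c$. This
moves $d$ and $\xi$ by $c$, and adds mass and pins only outside $cI$. The
numbers $m_j$ and $w_j$ do not change, and $g$ is replaced by $g\circ c^{-1}$,
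which is $1$ on the new mass by (a). The only effect on \eqref{efactor} is to
replace $u_0$ by $uu_0$. Thus $\sigma$ is a $U$-map.

Finally, $\epsilon\sigma(d\otimes[\xi;r])$ is the left side of
\eqref{efactor}. For $0\leq s\leq1$, let $\xi_s$ be $\xi$ with mass
$(1-s+sg)\mu$. By the arguments just given,
\[
d\otimes[\xi;r]\ \longmapsto\ d\rho_{1-s/2}\otimes[\xi_s;r]
\]
is a homotopy through $U$-maps from the identity to $\epsilon\sigma$. This
proves Theorem \ref{tcut}, and completes the proof of Theorem \ref{main}.
\done

\end{document}
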